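\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Dimers, Chemical Potential, and the Exact Strong-Coupling Phase Diagram of a Bilayer of Fermionic Polar Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fermionic polar molecules in two planes a distance $d$ apart, with dipoles perpendicular to the planes, at fixed density and large dipolar strength $U$. Starting from the full many-body Hamiltonian, we prove expansions of the energy and the chemical potential through order $\sqrt U$ in the thermodynamic limit. For every layer width up to $d/3$, the line of vanishing chemical potential tends to a value of $k_Fd$ between $1.346$ and $1.369$, and we determine its first correction. On both sides of this line almost all molecules are bound in dimers with local triangular order. Pauli blocking contributes to neither order of the expansion.
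\end{abstract}

\section{Introduction}

Fermionic polar molecules can be held in stacks of planar traps and cooled there to quantum degeneracy \cite{miranda,valtolina}. When the dipoles are perpendicular to the planes, two molecules in neighboring layers always form a dimer \cite{simon76}. A bilayer should therefore cross over from BCS pairing to a gas of dimers as its density is lowered \cite{pikovski,baranov}. The crossover is conventionally placed where the chemical potential $\mu$ vanishes.

Zinner, Armstrong, Volosniev, Fedorov and Jensen \cite{source} estimated this line at strong coupling. They treated the dimer-dimer interaction in the Born approximation and the other fermions as an inert Fermi sea. In that scheme the limiting crossover density is proportional to the layer width $w$, and Pauli blocking lowers the crossover density further. For $w=0.2d$, Ref.~\cite{zwpw} found $\mu>0$ at every coupling once $k_Fd\gtrsim0.77$ in Hartree-Fock-BCS theory, or $k_Fd\gtrsim0.42$ in the dimer picture. Correlations were later included by fixed-node Monte Carlo \cite{mg} and by a density functional fitted to Monte Carlo data \cite{ancilotto}. The calculation of Ref.~\cite{mg} gives one point of the line, at $U\approx1.5$, and the rest is drawn from the equation of state of a single layer. To our knowledge there is no controlled result for the line at strong coupling.

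Strong dipolar forces favor crystals. The aligned triangular bilayer and its phonons were studied classically in Ref.~\cite{lu}, and dimer crystals appear in simulations of bosons \cite{cinti}. Adding zero-point motion to the energy of an assumed lattice is an idea of Wigner \cite{wigner}, applied to one dipolar layer in Ref.~\cite{mora}. It is justified for a fixed number of particles \cite{simon83}, and in high dimension under convexity assumptions \cite{sjostrand}. Neither result covers a gas that is free to form defects or to break its dimers.

In this paper we derive the energy, the chemical potential and the line $\mu=0$ at strong coupling, with no assumption on the ground state. The main outside input is the universal optimality of the triangular lattice, conjectured in Ref.~\cite{ck} and recently proved in Ref.~\cite{openai}. That theorem concerns one classical species with a repulsive interaction. We reduce the bilayer to it, bound the quantum energy uniformly in the particle number, and show that the resulting expansion can be differentiated with respect to the density.

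\section{Model}

We measure lengths in units of $d$ and energies in units of $\hbar^2/Md^2$, where $M$ is the molecular mass. The coupling is $U=MD^2/\hbar^2d$, with $D$ the dipole moment in Gaussian units. Each layer has density $n$, and $k_F=\sqrt{4\pi n}$. Let $\Lambda$ be the triangular lattice of density $n$. Its spacing $a$ obeys $n=2/(\sqrt3a^2)$, and $\sum'$ denotes a sum over $R\in\Lambda\setminus\{0\}$.

Each layer holds $N=L^2$ molecules on the torus $\mathbb R^2/L\Lambda$. Their positions form the sets $X$ and $Y$, and $Z=(z_1,\dots,z_{2N})$ lists all of them. In a sum over pairs, the first point runs over one period cell and the second over the periodic extension. Writing $S_f(X)=\sum_{x\ne x'}f(x-x')$ for the sum over ordered pairs, the Hamiltonian is
\begin{equation}
H=T+UV,\qquad T=-\frac12\sum_i\nabla_i^2,\qquad
V=\frac12S_A(X)+\frac12S_A(Y)-\sum_{x,y}G(x-y).
\end{equation}
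The interlayer potential is $-G$, where
\begin{equation}
G(r)=\frac{2-r^2}{(1+r^2)^{5/2}},\qquad \hat G(q)=2\pi qe^{-q}\ge0 .
\end{equation}
The intralayer potential $A$ is the dipole potential averaged over a Gaussian distribution of transverse separations with variance $w^2$. It is the potential of Refs.~\cite{source,zwpw} up to a contact term, which does not act on identical fermions. For $w=0$ it is $r^{-3}$. Both potentials have the form $\int_0^\infty m(t)e^{-tr^2}dt$, with weights
\begin{equation}\label{weights}
m_A=\frac{2\sqrt{t/\pi}}{(1+2w^2t)^{3/2}},\qquad
m_G=2\sqrt{t/\pi}\,(2t-1)e^{-t}.
\end{equation}
In particular $|\nabla^jA|\le C_jr^{-3-j}$ and $|\nabla^jG|\le C_j(1+r)^{-3-j}$.

Let $E_N$ be the ground-state energy. The energy per pair and the chemical potential per molecule are
\begin{equation}
e(n)=\lim_{N\to\infty}E_N/N,\qquad \mu=\tfrac12\,\partial_n(ne).
\end{equation}
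The limit exists and $ne$ is convex by the usual subadditivity argument \cite{ruelle}. We use convexity only to extend statements about the sign of $\mu$ to all densities. Where $ne$ has a kink, our statements apply to both one-sided derivatives.

\subsection{The dimer crystal}

Set $W=A-G$. The configuration $X=Y=\Lambda$ has potential energy $UNe_0$, where
\begin{equation}
e_0(n)=-2+{\sum}'W(R).
\end{equation}
Its Hessian $\sD$ on the infinite lattice splits into in-phase and out-of-phase $2\times2$ matrices,
\begin{align}
D_+(k)&={\sum}'(1-\cos k\cdot R)\,\nabla\nabla W(R),\\
D_-(k)&=24+{\sum}'\big[(1-\cos k\cdot R)\nabla\nabla A(R)-(1+\cos k\cdot R)\nabla\nabla G(R)\big].
\end{align}
We show below that both are nonnegative. With a bar for the average over the Brillouin zone, define
\begin{equation}
\tau(g)=\overline{\tr g(D_+)+\tr g(D_-)},\qquad
e_1=\tfrac12\tau(\sqrt{\,\cdot\,}),\qquad
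\mu_j=\tfrac12\partial_n(ne_j).
\end{equation}

\subsection{Main result}

Fix $0\le w\le1/3$ and a compact interval $I\subset(0,\infty)$ of densities. Constants $C$ may depend on $w$ and $I$, but not on $N$, $U$ or $Z$.

\begin{theorem}
The following hold as $U\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly for $n\in I$,
\begin{equation}\label{main}
e=Ue_0+\sqrt U\,e_1+o(\sqrt U),\qquad
\mu=U\mu_0+\sqrt U\,\mu_1+o(\sqrt U).
\end{equation}
\item[(ii)] The function $\mu_0$ has exactly one zero $n_*$, and $1.346<\sqrt{4\pi n_*}<1.369$. The chemical potential changes from negative to positive at
\begin{equation}\label{line}
n_c=n_*-\frac{\mu_1(n_*)}{\mu_0'(n_*)}\,U^{-1/2}+o(U^{-1/2}).
\end{equation}
\item[(iii)] In every ground state with $n\in I$ and $N$ large, a fraction $1-O(U^{-1/2})$ of the molecules is bound in dimers. The mean square dimer size is
\begin{equation}\label{size}
\langle r^2\rangle=U^{-1/2}\;\overline{\tr D_-^{-1/2}}+o(U^{-1/2}).
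\end{equation}
A fraction $1-o(1)$ of the molecules has the local surroundings of the dimer crystal.
\end{enumerate}
All statements also hold for bosons with the same Hamiltonian.
\end{theorem}

The terms used in (iii) are defined in Section~\ref{sec:dimers}.

\section{Effective Dimer-Dimer Interaction}

\subsection{Derivation}

We complete a square in the interlayer energy, in the manner of Onsager \cite{onsager}. Let $\sigma=\sum_x\delta_x-\sum_y\delta_y$ be the difference of the layer densities. For an even function $f$, put
\begin{equation}
Q_f(\sigma)=\frac12\iint f(z-z')\,d\sigma\,d\sigma
=\frac{n}{2N}\sum_q\hat f(q)\,|\hat\sigma(q)|^2,
\end{equation}
where the double integral includes the diagonal and the periodic images. Expanding gives
\[
Q_G=\tfrac12S_G(X)+\tfrac12S_G(Y)+NG(0)-\sum_{x,y}G(x-y).
\]
Write $\Delta_f(X)=S_f(X)-N\sum'f(R)$. Since $G(0)=2$, we obtain the identity
\begin{equation}\label{split}
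\cE:=V-Ne_0=\tfrac12\Delta_W(X)+\tfrac12\Delta_W(Y)+Q_G(\sigma).
\end{equation}
Here $2UW$ is the interaction of two rigid dimers. The last term is the cost of separating the partners, and it is nonnegative because $\hat G\ge0$.

\subsection{Results}

The weight of $W$ is $m=m_A-m_G$. For $w\le1/3$ we have $(1+2w^2t)^{3/2}\le e^{t/3}$, and so
\[
m_G/m_A\le\max_t\,(2t-1)e^{-2t/3}=3e^{-4/3}<4/5 .
\]
Together with Eq.~\eqref{weights} this gives
\begin{equation}\label{mpos}
m\ge m_A/5>0,\qquad |\partial_t(tm)|\le Cm .
\end{equation}
Thus $W$ is a positive mixture of Gaussians. It is decreasing, and it diverges at the origin because $\int m\,dt=\infty$.

We now use the following theorem \cite{openai}. \emph{Let $g\ge0$ be completely monotone on $(0,\infty)$. Let a locally finite planar set have $N_\rho$ points in the centered disc of radius $\rho$, with $N_\rho/\pi\rho^2\to1$. Then the lower limit of $N_\rho^{-1}\sum_{x\ne x'}g(|x-x'|^2)$, summed over that disc, is at least the sum of $g(|R|^2)$ over the nonzero vectors of the triangular lattice of density one.}

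After rescaling, this applies to Gaussians and to periodic sets of any density. With $g_t=e^{-tr^2}$ it gives
\begin{equation}\label{uo}
\Delta_{g_t}(X)\ge0\quad(t>0),\qquad
\Delta_W(X)=\int_0^\infty m(t)\Delta_{g_t}(X)\,dt\ge0 .
\end{equation}
All three terms in Eq.~\eqref{split} are therefore nonnegative, and the dimer crystal is a global minimum of $V$ at every density. It follows that $e\ge Ue_0$ for all $U$. It also follows that $D_\pm(k)\ge0$ at the wave vectors of every torus, and hence for all $k$.

The function $\phi(n)=n(e_0+2)$ is a positive mixture of functions $ne^{-\alpha/n}$. These are increasing and have second derivative $\alpha^2n^{-3}e^{-\alpha/n}>0$. So $\phi$ is increasing and convex, and $\mu_0'>0$.

\section{Dimer Properties}\label{sec:dimers}

The estimates in this section hold for every configuration of distinct points.

\subsection{Pairing}

Fix $s\le\min(1,a/2)$ so small that $W(s)\ge1+\phi'(n)$ for all $n\in I$. Let $P$ be the number of ordered pairs that lie in one layer and are closer than $s$. We call the members of such pairs \emph{crowded}. Two uncrowded molecules in different layers form a \emph{dimer} if they are closer than $s/4$. No molecule belongs to two dimers. The remaining uncrowded molecules are \emph{singles}. Put
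\[
K=\sum_{\rm dimers}|x-y|^2+\#\{\text{singles}\}.
\]

Divide the torus into congruent rhombi of diameter below $s$ and comparable to $s$. Each contains at most two uncrowded molecules. The squares of the numbers of crowded molecules in the rhombi sum to at most $4P$. By the Cauchy-Schwarz inequality, for any set $B$ of molecules and any $\ell\ge1$,
\begin{equation}\label{count}
\sum_{z\in B,\;z'}\frac1{(1+|z-z'|)^3}\le C(|B|+P),\qquad
\sum_{|z-z'|>\ell}\frac1{|z-z'|^3}\le\frac{C(N+P)}{\ell}.
\end{equation}
In particular, at most $C_\ell(|B|+P)$ molecules lie within distance $\ell$ of $B$.

\begin{lemma}\label{pair}
We have $P+K\le C\cE$. If $f$ is smooth and even and its derivatives up to order two are $O(r^{-3})$, then $|Q_f(\sigma)|\le C_f\cE$.
\end{lemma}

\begin{proof}
Let $P_X$ be the contribution of $X$ to $P$. Remove the crowded points of $X$, of which there are $b\le P_X$, and call the rest $X'$. Universal optimality at the density of $X'$ and the convexity of $\phi$ give
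\[
S_W(X')\ge N{\sum}'W(R)-b\,\phi'(n).
\]
Also $S_W(X)\ge S_W(X')+W(s)P_X$. Hence $\Delta_W(X)\ge(W(s)-\phi'(n))P_X\ge P_X$. The same holds for $Y$, so $P\le2\cE$.

Let $\sigma_u$ be the uncrowded part of $\sigma$. By Eq.~\eqref{count},
\begin{equation}\label{qu}
|Q_f(\sigma)-Q_f(\sigma_u)|\le C_fP .
\end{equation}
Regard each dimer as a segment and each single as a point. These clusters are at least $s/4$ apart. Give a dimer the weight $c_\alpha=|x-y|$ and a single the weight $c_\alpha=1$, so that $K=\sum c_\alpha^2$.

The interaction of two clusters through $f$ is at most $c_\alpha c_\beta$ times the largest value of $|f|$, $|\nabla f|$ or $|\nabla\nabla f|$ at a separation between them. Let $\kappa(f)<\infty$ bound the sum of these largest values over $\beta\ne\alpha$. Since $2c_\alpha c_\beta\le c_\alpha^2+c_\beta^2$,
\begin{equation}\label{cluster}
\Big|Q_f(\sigma_u)-\sum_{\rm dimers}\big[f(0)-f(x-y)\big]-\tfrac12f(0)\,\#\{\text{singles}\}\Big|\le\kappa(f)K .
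\end{equation}

As in Ingham's inequality \cite{ingham}, we choose a kernel for which the diagonal dominates. Take $f_t=(1-tr^2)e^{-tr^2}$ with $t\ge1$. Then $f_t(0)=1$, and $1-f_t(r)\ge r^2/2$ for $r\le1$. Moreover $\kappa(f_t)\to0$ as $t\to\infty$. For a fixed large $t$ we thus have $Q_{f_t}(\sigma_u)\ge K/4$. On the other hand,
\[
\hat f_t=\frac{\pi q^2}{4t^2}e^{-q^2/4t}\le C\hat G .
\]
So $K\le CQ_G(\sigma)+CP\le C\cE$. For general $f$, Eqs.~\eqref{qu} and \eqref{cluster} give $|Q_f(\sigma)|\le C_f(K+P)$.
\end{proof}

\subsection{Dilation and size}

Scale the torus and all positions together with $a$, and put $\cE'=a\,\partial_a\cE$. This is $\cE$ with $A$ and $G$ replaced by $r\partial_rA$ and $r\partial_rG$.

To measure the dimer size, let $f_0\ge0$ be a smooth radial function that equals $r^2$ near the origin and vanishes for $r\ge s/4$. Put $\cO=\sum_{x,y}f_0(x-y)$. In Eq.~\eqref{size}, $\langle r^2\rangle$ means $\langle\cO\rangle/N$.

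\begin{lemma}\label{dil}
We have $|\cE'|+\cO\le C\cE$.
\end{lemma}

\begin{proof}
Since $r\partial_rg_t=2t\partial_tg_t$, integration by parts shows that $r\partial_rW$ has the weight $-2\partial_t(tm)$. Eqs.~\eqref{mpos} and \eqref{uo} then give $|\Delta_{r\partial_rW}|\le C\Delta_W$ in each layer. Lemma~\ref{pair} bounds the remaining term $Q_{r\partial_rG}$ of $\cE'$. A pair that contributes to $\cO$ is a dimer or has a crowded member, so $\cO\le C(K+P)$.
\end{proof}

\subsection{Local order}

Call a molecule $z$ \emph{$(\ell,\eta)$-ordered} if there is a rotated copy of $\Lambda$ through $z$ with two properties within distance $\ell$ of $z$. Every molecule is within $\eta$ of a site, and every site has exactly one molecule of each layer within $\eta$.

\begin{lemma}\label{order}
Fix $\ell$ and a small $\eta>0$. Along any sequence of configurations with $n\in I$ and $\cE/N\to0$, all but $o(N)$ molecules are $(\ell,\eta)$-ordered.
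\end{lemma}

\begin{proof}
It suffices to prove this for a subsequence of any given sequence. So we may assume that $a$ converges and, by Eq.~\eqref{uo}, that $\Delta_{g_t}(X)/N\to0$ for almost every $t$.

The function $S_{g_t}(X)/N$ is the Laplace transform of the distribution of squared pair distances per molecule. It is monotone in $t$ and its limit is continuous, so it converges for all $t>0$. By the continuity theorem \cite[Sec.~XIII.1]{feller}, the distribution converges vaguely on $[0,\infty)$ to that of the lattice.

Fix a small $\epsilon>0$. The set $B$ of points of $X$ with a neighbor in $X$ closer than $a-\epsilon$ has $o(N)$ elements. The mean number of neighbors in the shell $|r-a|<\epsilon$ tends to six. By Eq.~\eqref{count} and Lemma~\ref{pair}, this remains true for $X\setminus B$. There no point has more than six such neighbors, since they subtend angles larger than $2\pi/7$. So all but $o(N)$ points of $X$ lie outside $B$ and have exactly six neighbors in the shell.

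By Lemma~\ref{pair}, all but $o(N)$ molecules also belong to dimers of size less than $\epsilon$. By Eq.~\eqref{count}, all but $o(N)$ molecules see no exception to these statements within distance $\ell+4a$.

Such molecules are $(\ell,\eta)$-ordered once $\epsilon$ is small. Otherwise compactness as $\epsilon\to0$ would give a patch that is not triangular, although it has minimal distance $a$ and each point has six neighbors at distance $a$. But these neighbors form regular hexagons, so the patch contains a triangular lattice. It contains no other point, because the covering radius of that lattice is $a/\sqrt3<a$.
\end{proof}

A related packing argument gives the uniqueness of periodic minimizers in one layer \cite{fp}.

\section{Many-body Physics}

To obtain derivatives of the energy we treat a family of Hamiltonians. Let $\cE_\lambda$ be either $\cE+\lambda\cE'$ or $\cE+\lambda\cO$. By Lemma~\ref{dil},
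\begin{equation}\label{comp}
\tfrac12\cE\le\cE_\lambda\le2\cE
\end{equation}
for small $|\lambda|$. The pair potentials of $\cE_\lambda$ obey the same derivative bounds as $A$ and $G$. Let $e_1^\lambda$ be defined like $e_1$ from the Hessian of $\cE_\lambda$ at the crystal. We shall prove
\begin{equation}\label{harm}
N^{-1}\inf\operatorname{spec}\,(T+U\cE_\lambda)=\sqrt U\,\big(e_1^\lambda+o(1)\big).
\end{equation}
Here $o(1)$ tends to zero as $U$ and $N$ tend to infinity, in any order and uniformly for $n\in I$. The proof uses only Eq.~\eqref{comp}, the derivative bounds, and Lemmas~\ref{pair} and \ref{order}. We therefore drop the index $\lambda$ in the next two subsections, and write $\sH(Z)$ for the Hessian of $\cE$.

\subsection{Upper bound}

Cut the lattice into blocks of $\ell\times\ell$ sites, and treat the $O(\ell L)$ leftover sites as blocks of one site. Let $\sD_b$ be the restriction of $\sD$ to block $b$, and put $\Omega_b=(\sD_b+\epsilon^2)^{1/2}$. Assign one molecule of each layer to each site. In terms of the displacements $u$, take the trial state
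\[
\prod_b\exp\big(-\tfrac12\sqrt U\,u_b\cdot\Omega_bu_b\big),
\]
with a smooth radial cutoff at $|u_i|=a/4$ for each molecule. Different permutations within a layer have disjoint supports. Antisymmetrizing or symmetrizing therefore leaves the energy unchanged.

On the support, $\cE\le\frac12u\cdot\sH u+C\sum|u_i|^3$, with $\sH$ evaluated at the crystal. Terms that couple different blocks have mean zero, by the symmetry $u_b\to-u_b$. Within a block, $\sH\to\sD_b$ as $L\to\infty$. The cutoff changes the expectations in a block by an amount exponentially small in $\sqrt U$. Each block thus contributes at most
\[
\tfrac14\sqrt U\,\tr\big(\Omega_b+\sD_b\Omega_b^{-1}\big)+o(\sqrt U)\le\tfrac12\sqrt U\,\tr\Omega_b+o(\sqrt U).
\]
The entries of $\sD$ are absolutely summable along each row. Hence $\ell^{-2}\tr g(\sD_b)\to\tau(g)$ as $\ell\to\infty$ for polynomials $g$, and by approximation for continuous $g$. Letting $\ell\to\infty$ and then $\epsilon\to0$ gives the upper bound in Eq.~\eqref{harm}.

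\subsection{Lower bound}

We use a standard inequality. For a smooth vector field $F$ on configuration space and $\gamma>0$, expanding $\int|\nabla\psi+\gamma F\psi|^2\ge0$ gives
\begin{equation}\label{vf}
T\ge\frac\gamma2\operatorname{div}F-\frac{\gamma^2}2|F|^2,
\end{equation}
whatever the statistics. For a harmonic potential the best choice is $F=\sH^{-1/2}\nabla\cE$. We construct a version of this field that makes sense in any configuration.

\paragraph{Tame molecules.}
Let $h_i=\sum_{j\ne i}\omega(z_i-z_j)$, where $\omega=r^{-3}$ within a layer and $\omega=(1+r^2)^{-3/2}$ between layers. Choose $h_0$ to exceed the crystal value of $h_i$ by at least one for all $n\in I$. Call molecule $i$ \emph{tame} if $h_i\le h_0+1$.

A tame molecule has no neighbor in its own layer within a fixed distance. The first three derivatives of its pair potentials, and the gradients of $\omega$, are therefore bounded by $C$ when summed in absolute value over all partners. This persists when every molecule is moved by less than a small constant. So if $u$ displaces only tame molecules and $|u|_\infty=\max|u_i|$ is small,
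\begin{equation}\label{taylor}
0\le\cE(Z+u)\le\cE(Z)+u\cdot\nabla\cE+\tfrac12u\cdot\sH u+C|u|_\infty|u|^2,
\end{equation}
and $|u\cdot\sH u|\le C|u|^2$. Taking $u_i=-c\nabla_i\cE$ on the tame molecules, with $c$ small, gives
\begin{equation}\label{force}
\sum_{i\ \rm tame}|\nabla_i\cE|^2\le C\cE .
\end{equation}

\paragraph{The vector field.}
Let $\theta$ be a smooth step that decreases from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. For $\eta>0$ define the diagonal matrix $\chi$ and the matrix $\sM$ by
\[
\chi_i=\theta(h_i-h_0)\,\theta\big(|\nabla_i\cE|^2/\eta^2-1\big),\qquad \sM=\chi\sH\chi .
\]
These are smooth functions of $Z$. The symmetric matrices $\sM$ and $\sD$ have absolute row sums bounded by a constant $b_0$, independent of $\eta$.

Given $\epsilon>0$, choose a polynomial $p$ that approximates $(\max(x,0)+\epsilon^2)^{-1/2}$ so well that
\begin{equation}\label{poly}
xp(x)^2\le1\ \text{ on }[-b_0,b_0],\qquad xp(x)\ge\sqrt x-2\epsilon\ \text{ on }[0,b_0].
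\end{equation}
Put
\[
v=p(\sM)\chi\nabla\cE,\qquad F=\chi v .
\]

\paragraph{Length of the field.}
Take $u=-\chi p(\sM)v$ in Eq.~\eqref{taylor}. Since $\chi_i|\nabla_i\cE|\le\sqrt2\,\eta$ and the row sums are bounded, $|u|_\infty\le C_p\eta$. Furthermore,
\[
u\cdot\nabla\cE=-|v|^2,\qquad u\cdot\sH u=v\cdot\sM p(\sM)^2v\le|v|^2,\qquad |u|\le C_p|v| .
\]
Hence $\cE\ge(\frac12-C_p\eta)|v|^2$. We now fix $\eta$ so small that
\begin{equation}\label{len}
|F|^2\le|v|^2\le2(1+\epsilon)\cE .
\end{equation}

\paragraph{Divergence of the field.}
Write $F=B\nabla\cE$ with $B=\chi p(\sM)\chi$. The norm
\[
\max_j\sum_i\Big(|B_{ij}|+\sum_k|\nabla_kB_{ij}|\Big)
\]
is submultiplicative. The bounds for tame molecules show that it is at most $C_\eta$ for $\chi$ and for $\sM$, and so at most $C_{p,\eta}$ for $B$. Column $j$ of $B$ vanishes, together with its derivatives, unless $j$ is tame. Also $\tr B\sH=\tr\sM p(\sM)$. Thus Eq.~\eqref{force} and the Cauchy-Schwarz inequality give
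\begin{equation}\label{div}
\big|\operatorname{div}F-\tr\sM p(\sM)\big|\le C_{p,\eta}\sum_{j\ \rm tame}|\nabla_j\cE|\le C_{p,\eta}\sqrt{N\cE}.
\end{equation}

\paragraph{The trace.}
We claim that $N^{-1}\tr g(\sM)-\tau(g)\to0$ for any polynomial $g$, along any sequence with $N\to\infty$ and $\cE/N\to0$.

First, $\chi_i=1$ for all but $o(N)$ molecules. Indeed, by Eq.~\eqref{count} the part of $h_i$ from distances above $\ell$ exceeds $1/2$ for only $O(N/\ell)$ molecules. By Lemma~\ref{order}, the rest of $h_i$ is at most $h_0-1/2$ for all but $o(N)$ molecules. Since $\ell$ is arbitrary, $h_i\le h_0$ for all but $o(N)$ molecules. Eq.~\eqref{force} then disposes of the second factor of $\chi_i$.

Next, cut off the pair terms of $\sH$ continuously at distance $\ell$. By Eq.~\eqref{count}, this changes the entries of $\sM$ by $O(N/\ell)$ in total absolute value. The row sums are bounded, so $\tr g(\sM)$ also changes by $O(N/\ell)$.

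After the cutoff, the $i$th diagonal block of $g(\sM)$ is bounded. It depends continuously on the positions and on the $\chi_j$ within distance $(1+\deg g)\ell$ of $z_i$. Its trace is invariant under rotations. By Lemma~\ref{order} and Eq.~\eqref{count}, this trace is arbitrarily close to its value in the crystal, with the same cutoff, for all but $o(N)$ molecules. Letting $\ell\to\infty$ proves the claim.

\paragraph{Combining the estimates.}
Apply the claim to $g(x)=xp(x)$. Eq.~\eqref{poly} gives $\tau(g)\ge2e_1-8\epsilon$. So there is a $\delta>0$ such that $\tr g(\sM)\ge N(2e_1-9\epsilon)$ whenever $\cE\le\delta N$ and $N$ is large. If instead $\cE>\delta N$, then $|\tr g(\sM)|\le C_pN\le C_p\cE/\delta$. With Eq.~\eqref{div}, every configuration therefore satisfies
\[
\operatorname{div}F\ge N(2e_1-10\epsilon)-C_\epsilon\cE .
\]
Insert this and Eq.~\eqref{len} in Eq.~\eqref{vf}:
\[
T+\big[(1+\epsilon)\gamma^2+\tfrac12C_\epsilon\gamma\big]\cE\ge\gamma N(e_1-5\epsilon).
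\]
For $\gamma=\sqrt U/(1+\epsilon)$ and large $U$, the bracket is at most $U$. Since $\epsilon$ is arbitrary, Eq.~\eqref{harm} follows.

The case $\lambda=0$ is the energy formula in Eq.~\eqref{main}. It also shows that every ground state satisfies
\begin{equation}\label{apriori}
\langle T\rangle+U\langle\cE\rangle\le CN\sqrt U .
\end{equation}
Lemmas~\ref{pair} and \ref{order}, with Markov's inequality, now give the statements on pairing and local order in part (iii).

\subsection{Chemical potential and dimer size}

An asymptotic formula cannot in general be differentiated. We obtain the derivative from the virial instead, using the concavity argument of Griffiths \cite{griffiths}.

Under dilation, $a\partial_aT=-2T$ and $a\partial_a\cE=\cE'$. By Lemma~\ref{dil}, the form $T+U\cE$ changes by at most a factor $e^{C|\ln(a'/a)|}$ between spacings $a$ and $a'$. So $E_N$ is Lipschitz in $a$. Wherever it is differentiable, the variational principle gives
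\begin{equation}\label{virial}
a\partial_a(E_N-UNe_0)=\langle-2T+U\cE'\rangle .
\end{equation}

Use the ground state as a trial state for $(1-2\lambda)T+U(\cE+\lambda\cE')$. Applying Eq.~\eqref{harm} with $U/(1-2\lambda)$ in place of $U$ gives
\begin{equation}\label{grif}
\lambda\,\frac{\langle-2T+U\cE'\rangle}{N\sqrt U}\ge\sqrt{1-2\lambda}\;e_1^\lambda-e_1-o(1)
\end{equation}
for small $\lambda$ of either sign.

Let $\sD'$ be the Hessian of $\cE'$ at the crystal. Since $\nabla\nabla(r\partial_rf)=(2+r\partial_r)\nabla\nabla f$, we have $\sD'=2\sD+a\partial_a\sD$ at fixed $ka$. Lemma~\ref{dil} implies $\pm\sD'\le C\sD$.

For each value of $ka$, the kernel of $\sD+\lambda\sD'$ is therefore independent of $\lambda$, and by Gronwall's inequality also of $a$. On its complement the matrix is positive definite. So the trace of its square root is continuously differentiable in $(a,\lambda)$, with derivatives bounded by $C\tr\sqrt\sD$. By dominated convergence $e_1^\lambda$ is continuously differentiable, and
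\begin{equation}\label{dlam}
\partial_\lambda e_1^\lambda\big|_{\lambda=0}=\tfrac14\,\overline{\tr\big(\sD^{-1/2}\sD'\big)}=e_1+a\partial_ae_1 .
\end{equation}

Divide Eq.~\eqref{grif} by $\lambda$, let $U,N\to\infty$, and then let $\lambda\to0^\pm$. The two bounds coincide, and Eq.~\eqref{virial} equals $N\sqrt U\,(a\partial_ae_1+o(1))$, uniformly on $I$. The remainder $E_N/N-Ue_0-\sqrt Ue_1$ thus has Lipschitz constant $o(\sqrt U)$ on $I$. This property survives the limit $N\to\infty$, which proves the formula for $\mu$ in Eq.~\eqref{main}.

The same argument applies to $T+U(\cE+\lambda\cO)$. The Hessian of $\cO$ at the crystal adds $4\lambda$ to $D_-$ and leaves $D_+$ unchanged. Lemma~\ref{dil} shows that $D_-$ is bounded below by a positive constant. The first equality in Eq.~\eqref{dlam} then gives Eq.~\eqref{size}.

\subsection{Phase diagram}

Since $\mu_0'>0$ and $\mu_1$ is continuous, Eq.~\eqref{line} follows from Eq.~\eqref{main} once we locate a zero of $\mu_0$. The monotonicity of $\mu$ excludes other changes of sign. We have
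\[
2\mu_0=-2+{\sum}'J_w(R),\qquad J_w(r)=\int_0^\infty m(t)(1+tr^2)e^{-tr^2}dt .
\]
For $w=0$,
\[
J_0=\frac{5}{2r^3}+\frac{5}{2(1+r^2)^{3/2}}-\frac{12}{(1+r^2)^{5/2}}+\frac{15}{2(1+r^2)^{7/2}} .
\]
The inequalities $0\le(1-2t)e^{-t}-1+3t\le\frac52t^2$ and $1-t/3\le(1+2w^2t)^{-3/2}\le1$ give
\[
0\le J_0-\frac5{r^3}+\frac{63}{4r^5}\le\frac{675}{16r^7},\qquad
0\le J_0-J_w\le\frac7{4r^5}.
\]

We evaluate $J_0$ exactly on the six nearest neighbors and use these bounds for everything else. The standard lattice sums $\zeta_j=\sum'(a/R)^j$ are $\zeta_3=11.0342$, $\zeta_5=6.7619$ and $\zeta_7=6.1952$. The result is
\begin{align*}
a^2=8:&\qquad {\sum}'J_w<0.9428+1.0519<2,\\
a^2=7.75:&\qquad {\sum}'J_w>0.9795+1.0948-0.0708>2 .
\end{align*}
The terms are the nearest neighbors, the other shells and, in the second line, the largest possible width correction. Since $k_F^2=8\pi/(\sqrt3a^2)$, the zero lies in $1.346<k_F<1.369$. This completes the proof of the theorem.

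One bound holds at every coupling. At $a=2$, the same estimates without the factor $1+tr^2$ give $\sum'W>0.9646+1.1514-0.1057>2$. So $e\ge Ue_0>0$ for $a\le2$, and convexity gives $\mu\ge e/2$. Hence $\mu>0$ for $k_Fd\ge1.91$ and all $U>0$.

The size of the correction in Eq.~\eqref{line} can be estimated from the sum rules $\overline{\tr D_+}=\Sigma$ and $\overline{\tr D_-}=48+\Sigma$, where $\Sigma=\sum'\nabla^2W(R)$. Using root mean square frequencies replaces $e_1$ by its upper bound $\sqrt{\Sigma/2}+\sqrt{24+\Sigma/2}$. At $w=0$ and $n=n_*$ we have $\Sigma\approx0.37$, $n\partial_n\Sigma\approx0.75$ and $n\mu_0'\approx1.33$, which gives
\[
k_Fd\approx1.35\,\big(1-1.1/\sqrt U\big).
\]
The number $1.1$ is only an estimate. The exact coefficient is the one in Eq.~\eqref{line}.

The limiting density is about three times the Hartree-Fock-BCS value of Ref.~\cite{zwpw}, and ten times the dimer value. It varies by less than four percent over $0\le w\le d/3$, whereas the Born result of Ref.~\cite{source} is proportional to $w$. The Born term $nV_{\rm eff}(0)$ is dominated by distances of order $w$, which Lemma~\ref{pair} shows to be almost never visited. The single-layer criterion of Ref.~\cite{mg} errs in the other direction, because it omits the interlayer repulsion between dimers. At large $U$ it reduces to $5\zeta_3/4a^3=1$, or $k_Fd\approx1.59$.

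\subsection{Pauli Blocking Effect}

The lower bound does not use the statistics, and the trial state can be given either symmetry. The Fermi and Bose systems therefore have the same energy and chemical potential up to $o(\sqrt U)$, and the same dimer size to leading order.

For a Gaussian dimer of length $b\simeq(6U)^{-1/4}$, the blocking correction of Ref.~\cite{source} raises the potential energy by $Uk_F^2b^2\simeq k_F^2\sqrt{U/6}$. This is of the order that Eq.~\eqref{main} determines exactly, and no such term is present. At low density, $D_+$ and $D_--24$ are $O(a^{-5})$, so
\[
e_1=\sqrt{24}+O(k_F^{5/2}).
\]
The first term is the zero-point energy of an isolated dimer. The second comes from the dipolar forces of its neighbors and is the same for bosons.

\section{Conclusion and Outlook}

We have obtained the zero-temperature equation of state of the fermionic dipolar bilayer through order $\sqrt U$, directly from the many-body Hamiltonian. The line $\mu=0$ tends to $k_Fd\approx1.35$, almost independently of the layer width, and its first correction is fixed by the phonons of the dimer crystal. The dimers do not dissolve at this line. At any fixed density and sufficiently large $U$ they are tightly bound and locally crystalline, so the sign of $\mu$ no longer separates a BEC regime from a BCS regime.

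The results are asymptotic. We have no rate for the remainders $o(\sqrt U)$, and so we make no quantitative claim for the moderate couplings $U\le15$ plotted in Ref.~\cite{source}. The weaker bound $|\mu-U\mu_0|\le C\sqrt U$ follows from Eqs.~\eqref{apriori} and \eqref{virial} and Lemma~\ref{dil} without any compactness argument, so its constant is computable in principle. The order established here is local. Long-range order, the melting line and the crossover at weak coupling require other methods.

\end{document}
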